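\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ad}{\mathrm{Ad}_R}

\title{\Large\bf STRONG CONNECTIONS ON HOPF-GALOIS EXTENSIONS\\
WITHOUT THE TRANSLATION MAP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short and self-contained proof of the D\k{a}browski-Grosse-Hajac
theorem that a strong connection on a Hopf-Galois extension $B\subseteq P$ can
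be described as a splitting of the multiplication $B\ot P\to P$, a covariant
differential, a projection, or a connection form. The Galois condition enters
only through one adjunction, which serves as a cancellation law. We need no
identities for the translation map, no flatness, and no bijectivity of the
antipode. The argument also shows that one of the axioms of a strong connection
form is redundant.
\end{abstract}

\section*{Introduction}

Hopf-Galois extensions $B\subseteq P$ play the part of principal bundles in
noncommutative geometry, and strong connections on them induce covariant
derivatives on associated modules. D\k{a}browski, Grosse and Hajac proved
\cite[Theorem~2.3]{dgh} that a strong connection can be specified in four ways:
by a splitting $s$ of the multiplication $B\ot P\to P$, by a covariant
differential $D$, by a projection $\Pi$ on one-forms, and by a connection
form~$\omega$. The splitting yields idempotents for associated modules, and so
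gives access to the Chern-Connes pairing. The aim of this note is to simplify
the proof of this theorem while keeping its generality and its explicit
bijections. We rely on two observations. First, $s$, $D$, $\Pi$ and $\omega$ are
four ways of writing one map, the vertical part $\Pi\circ\dd$ of the
differential. Thus it suffices to match their axioms, and there are no
composites to compute. Second, the Galois condition allows one to cancel
$p_{(0)}$ from an identity $p_{(0)}f(p_{(1)})=p_{(0)}g(p_{(1)})$. Thus the axioms
for $\omega$ can be read off the equation $\Pi(\dd p)=p_{(0)}\omega(p_{(1)})$
without solving it.

For background on Hopf-Galois theory the reader may consult \cite{mo}.
Connections and connection forms, together with the equation just mentioned, are
due to Brzezi\'nski and Majid \cite{bm}, and strongness is due to Hajac
\cite{h}. The passage between splittings and covariant differentials comes from
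Cuntz and Quillen \cite{cq}. The proof in \cite{dgh} constructs a cycle of four
maps and checks that four fourfold composites are identities. It obtains
$\omega$ from the translation map (the restricted inverse of the canonical map),
whose properties are imported from earlier work, see \cite{b96}. For the
correspondence between $\Pi$ and $\omega$, Majid \cite[Proposition~2.1]{ma}
deduces the required covariance of this inverse from that of the canonical map,
working under a flatness assumption. Later accounts and generalisations include
\cite{bb}, \cite[Chapter~3]{b08} and \cite[Section~3]{bh09}. When the antipode
is bijective, it is now customary to use bicolinear liftings of the translation
map instead of $\omega$ \cite[Lemma~2.3]{bh04}; see \cite[Section~2.2]{bf} for a
concise account. The treatments known to us all recover the connection form
through the inverse of the canonical map and rely on the covariance of that
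inverse. We dispense with this step altogether. In particular, we need no
coaction on $P\ot_BP$ or on $P\ot H$. Our tools are old: the adjunction of
Lemma~\ref{cancel} goes back at least to Doi and Takeuchi \cite{dt89}, and
rewriting colinearity as an equation in a convolution algebra is familiar from
cleft extensions \cite{dt86}. Our contribution is to show that they suffice.

Section~1 fixes the notation and proves the cancellation lemma. In Section~2 we
prove the theorem, and find along the way that the fundamental vector field
condition follows from strongness. We close with an example showing that neither
colinearity nor strongness can be dropped in the same manner.

\section{Preliminaries}

We work over a field $k$, with unital algebras and $\ot=\ot_k$. Let $H$ be a
Hopf algebra with coproduct $h\mapsto h_{(1)}\ot h_{(2)}$, counit $\varepsilon$
and antipode $S$, and put $\Ad(h)=h_{(2)}\ot S(h_{(1)})h_{(3)}$. Let $P$ be a
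right $H$-comodule algebra with multiplication $m$, coaction
$\Delta_Rp=p_{(0)}\ot p_{(1)}$, and coinvariant subalgebra
$B=\{b\in P\mid\Delta_Rb=b\ot1\}$. On a tensor product, $P$ acts from the left
through the first factor. The left $P$-linear map
\begin{equation}
\overline\chi:P\ot P\longrightarrow P\ot H,\qquad
p\ot q\longmapsto pq_{(0)}\ot q_{(1)},
\end{equation}
descends to the canonical map $\chi:P\ot_BP\to P\ot H$. The extension
$B\subseteq P$ is called \emph{$H$-Galois} when $\chi$ is bijective.

The universal one-forms are $\Omega^1P=\Ker m\subseteq P\ot P$, and the
differential is $\dd p=1\ot p-p\ot1$; likewise for $B$. We abbreviate
$K:=(\Omega^1B)P$. Every element of $\Omega^1P$ can be rewritten as
\begin{equation}
\textstyle\sum_ip_i\ot q_i=\sum_ip_i\,\dd q_i=-\sum_i(\dd p_i)q_i .
\end{equation}
Using this first for arbitrary $p_i$ and then for $p_i\in B$, we get
\begin{equation}\label{K}
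\Omega^1P=P\,\dd P,\qquad
K=(B\ot P)\cap\Omega^1P=(\dd B)P\subseteq B\,\dd P .
\end{equation}
(Products of subspaces denote linear spans.) We give $P\ot P$ the diagonal
coaction $\delta(p\ot q)=p_{(0)}\ot q_{(0)}\ot p_{(1)}q_{(1)}$, also written
$\delta x=x_{(0)}\ot x_{(1)}$. It satisfies
\begin{equation}\label{mod}
\delta(px)=p_{(0)}x_{(0)}\ot p_{(1)}x_{(1)},\qquad p\in P,\ x\in P\ot P,
\end{equation}
and restricts to $\id\ot\Delta_R$ on $B\ot P$. The maps $m$, $\dd$ and
$p\mapsto p\ot1$ are colinear. In particular, $\Omega^1P$ and $K$ are
subcomodules of $P\ot P$.

\begin{definition}[\cite{bm,h}]\label{def}
A \emph{connection} on an $H$-Galois extension $B\subseteq P$ is a left
$P$-linear colinear idempotent $\Pi:\Omega^1P\to\Omega^1P$ with $\Ker\Pi=PK$.
It is \emph{strong} if, in addition, $(\id-\Pi)(\dd P)\subseteq K$.
\end{definition}

The Galois condition will be used only through the following standard fact.

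\begin{lemma}[cf.\ \cite{dt89}]\label{cancel}
Let $B\subseteq P$ be an $H$-Galois extension and $M$ a left $P$-module.
Assigning to $f$ the map $p\mapsto p_{(0)}f(p_{(1)})$ gives a bijection from
linear maps $H\to M$ onto left $B$-linear maps $P\to M$. In particular, if
$p_{(0)}f(p_{(1)})=p_{(0)}g(p_{(1)})$ for all $p\in P$, then $f=g$.
\end{lemma}

\begin{proof}
The assignment is the composite of the bijections
\begin{equation}\label{adj}
\Hom_k(H,M)\longrightarrow\Hom_P(P\ot H,M)\longrightarrow
\Hom_P(P\ot_BP,M)\longrightarrow\Hom_B(P,M)
\end{equation}
given by extending $P$-linearly, composing with $\chi$, and evaluating on
$1\ot_Bp$.
\end{proof}

\section{Strong connections}

The four descriptions below are those of \cite[Theorem~2.3]{dgh}. We have not
seen the last assertion of the theorem noted elsewhere.

\begin{theorem}\label{main}
For any $H$-Galois extension $B\subseteq P$, the equalities
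\begin{equation}\label{dict}
s(p)-p\ot1\;=\;\dd p-Dp\;=\;\Pi(\dd p)\;=\;p_{(0)}\omega(p_{(1)}),
\qquad p\in P,
\end{equation}
set up bijections between the following four sets.
\begin{enumerate}
\item[1)] Left $B$-linear colinear maps $s:P\to B\ot P$ with $m\circ s=\id$ and
$s(1)=1\ot1$.
\item[2)] Colinear maps $D:P\to(\Omega^1B)P$ with $D1=0$ and
$D(bp)=b\,Dp+(\dd b)p$ for all $b\in B$, $p\in P$.
\item[3)] Left $P$-linear colinear maps $\Pi:\Omega^1P\to\Omega^1P$ with
$\Pi^2=\Pi$ and $(\id-\Pi)(B\,\dd P)=(\Omega^1B)P$.
\item[4)] Linear maps $\omega:H\to\Omega^1P$ with $\omega(1)=0$ and
\begin{enumerate}
\item[a)] $\delta\circ\omega=(\omega\ot\id)\circ\Ad$,
\item[b)] $\overline\chi(\omega(h))=1\ot(h-\varepsilon(h)1)$ for all $h\in H$,
\item[c)] $\dd p-p_{(0)}\omega(p_{(1)})\in(\Omega^1B)P$ for all $p\in P$.
\end{enumerate}
\end{enumerate}
The maps in 3) are exactly the strong connections. Moreover, the fundamental
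vector field condition b) is a consequence of c).
\end{theorem}

\begin{proof}
We show that each of the four expressions in (\ref{dict}) identifies the
corresponding set with the set of linear maps $\theta:P\to P\ot P$ such that
\begin{center}
(i) $\theta(1)=0$,\quad
(ii) $\theta$ is left $B$-linear,\quad
(iii) $\theta$ is colinear,\quad
(iv) $(\dd-\theta)(P)\subseteq K$.
\end{center}
Note that (iv) forces $\theta(P)\subseteq\Omega^1P$.

\medskip\noindent
\emph{Splittings and covariant differentials.}
Put $s(p)=p\ot1+\theta(p)$ and $D=\dd-\theta$. The map $p\mapsto p\ot1$ is
unital, left $B$-linear and colinear, so (i)--(iii) say that $s$ has these three
properties. The map $\dd$ kills $1$, obeys the Leibniz rule and is colinear, so
(i)--(iii) also say that $D$ has these three properties. Condition (iv) reads
$D(P)\subseteq K$. Since $Dp=1\ot p-s(p)$, by (\ref{K}) this means that
$s(P)\subseteq B\ot P$ and $m\circ s=\id$.

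\medskip\noindent
\emph{Projections.}
The formula $\theta=\Pi\circ\dd$ identifies left $P$-linear endomorphisms $\Pi$
of $\Omega^1P=P\,\dd P$ with linear maps $\theta:P\to\Omega^1P$ satisfying (i).
Its inverse is $\Pi(\sum_ip_i\ot q_i)=\sum_ip_i\theta(q_i)$. These two formulas
and (\ref{mod}) show that $\Pi$ is colinear if and only if $\theta$ is. Since
$K=(\dd B)P$ and $\Pi((\dd b)p)=\theta(bp)-b\theta(p)$, conditions (ii) and (iv)
become
\begin{equation}\label{star}
\Pi(K)=0,\qquad(\id-\Pi)(\dd P)\subseteq K .
\end{equation}
If (\ref{star}) holds, then the $P$-linear map $\Pi\circ(\id-\Pi)$ kills
$\dd P$, so $\Pi^2=\Pi$. Also, by (\ref{K}),
\begin{equation}
K=(\id-\Pi)(K)\subseteq(\id-\Pi)(B\,\dd P)\subseteq BK=K .
\end{equation}
Thus a colinear $\Pi$ satisfying (\ref{star}) is as in 3). Next, if $\Pi$ is as
in 3), then $\Ker\Pi=(\id-\Pi)(P\,\dd P)=PK$, so $\Pi$ is a strong connection.
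Finally, a strong connection satisfies (\ref{star}) by Definition~\ref{def}.

\medskip\noindent
\emph{Connection forms.}
By Lemma~\ref{cancel}, the formula $\theta(p)=p_{(0)}\omega(p_{(1)})$ identifies
linear maps $\omega:H\to\Omega^1P$ with maps $\theta:P\to\Omega^1P$ satisfying
(ii). Then (i) is $\omega(1)=0$, and (iv) is~c). By (\ref{mod}), condition (iii)
reads
\begin{equation}
p_{(0)}\,\omega(p_{(2)})_{(0)}\ot p_{(1)}\,\omega(p_{(2)})_{(1)}
=p_{(0)}\,\omega(p_{(1)})\ot p_{(2)},\qquad p\in P .
\end{equation}
Cancelling $p_{(0)}$ (Lemma~\ref{cancel} for $M=\Omega^1P\ot H$), we obtain the
equivalent condition
\begin{equation}
\omega(h_{(2)})_{(0)}\ot h_{(1)}\,\omega(h_{(2)})_{(1)}
=\omega(h_{(1)})\ot h_{(2)},\qquad h\in H .
\end{equation}
In the algebra $\Hom_k(H,P\ot P\ot H)$, with the convolution product
$(f*g)(h)=f(h_{(1)})g(h_{(2)})$, this is
$j*(\delta\circ\omega)=(\omega\ot1)*j$, where $j(h)=1\ot1\ot h$. As $j$ has the
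inverse $j\circ S$, it is equivalent to
$\delta\circ\omega=(j\circ S)*(\omega\ot1)*j$, which is~a).

It remains to derive b) from c). The left $P$-linear map $\overline\chi$ kills
$K$, because $\overline\chi((\dd b)p)=\Delta_R(bp)-b\,\Delta_Rp=0$. Applying it
to c) gives
\begin{equation}
p_{(0)}\,\overline\chi(\omega(p_{(1)}))=\overline\chi(\dd p)
=p_{(0)}\bigl(1\ot(p_{(1)}-\varepsilon(p_{(1)})1)\bigr).
\end{equation}
Cancelling $p_{(0)}$ (Lemma~\ref{cancel} for $M=P\ot H$) yields b).
\end{proof}

\begin{remark}
Our bijections are the maps $J_1,\dots,J_4$ of \cite{dgh}. Three of them,
\begin{equation}
Dp=1\ot p-s(p),\qquad
\Pi(q\,\dd p)=q(\dd p-Dp),\qquad
s(p)=p\ot1+p_{(0)}\omega(p_{(1)}),
\end{equation}
are visible in (\ref{dict}). For the remaining one, write
$\chi^{-1}(1\ot h)=h^{[1]}\ot_Bh^{[2]}$ and follow (\ref{adj}) backwards to get
$\omega(h)=h^{[1]}\Pi(\dd h^{[2]})$.\hfill$\Diamond$
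\end{remark}

\begin{remark}
The bijections between 1), 2) and 3) use neither the Galois condition nor the
antipode, so they hold for every comodule algebra over a bialgebra. In the last
part of the proof, the antipode serves only to invert $j$.\hfill$\Diamond$
\end{remark}

Unlike b), conditions a) and c) cannot be omitted, even for a trivial bundle.

\begin{example}
Let $H$ be the group algebra of the two-element group $\{1,u\}$, and let
$P=k[x]\ot H$ with the coaction given by the coproduct of $H$. This is an
$H$-Galois extension of $B=k[x]$. For $\alpha\in\Omega^1P$, put $\omega(1)=0$
and $\omega(u)=u\,\dd u+\alpha$. Then a), b) and c) amount to
\begin{equation}
\delta\alpha=\alpha\ot1,\qquad\overline\chi(\alpha)=0,\qquad u\alpha\in K,
\end{equation}
respectively. For $\alpha=u\,\dd x$ only the first of these fails, and for
$\alpha=\dd x$ only the last one does.\hfill$\Diamond$
\end{example}

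\end{document}
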